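\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tq}{\tilde q}
\newcommand{\tu}{\tilde u}

\begin{document}
\setlength{\baselineskip}{18pt}

\begin{titlepage}
\vspace*{20mm}
\begin{center}
{\bf\Large Anomalous Higgs Yukawa Couplings in Five Dimensions:\\[2mm]
Exact Inequalities and LHC Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{15mm}
\begin{abstract}
Bottom and top Yukawa couplings reduced by $10-40$\% and $0-20$\% were found to fit
the early LHC data, and a Higgs field in a warped extra dimension was suggested as
their origin. Global fits to the Run-2 data still allow a 10\% reduction.
We derive exact inequalities for these couplings in the 5-dimensional Standard Model
with a bulk Higgs field and flavor-diagonal Yukawa couplings.
Under a monotonicity condition on the profiles, they hold for any warp factor,
to all orders in the Higgs vacuum expectation value, and for the complete
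Kaluza-Klein (KK) towers.
We prove that KK mixing reduces every Yukawa coupling, and that the KK modes always
overcompensate this reduction in the sum which governs gluon fusion.
With the Run-2 data, the bottom Yukawa coupling in these models cannot be reduced
by more than about 5\% at 95\% confidence level,
and the whole region proposed earlier is excluded.
\end{abstract}
\end{titlepage}

Since the Higgs boson was found at the Large Hadron Collider (LHC) \cite{discovery},
its Yukawa couplings have become a central test of the Standard Model (SM).
Das, Maru and Okada \cite{DMO} showed that the Run-1 data and an early Run-2 result
on $t\bar tH$ production can be fitted by top and bottom Yukawa couplings lying
$0-20$\% and $10-40$\% below their SM values.
As a possible origin, they considered a Higgs field in the bulk of the
Randall-Sundrum (RS) background \cite{RS}, without computing the size of the effect.

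This year, the CMS and ATLAS collaborations have released their latest Run-2
combinations \cite{CMS26,ATLAS26} (see Ref.~\cite{Gfitter} for a recent joint fit).
The inclusive rates agree with the SM within errors of about 5\%,
but the bottom Yukawa coupling is less well known.
For example, ATLAS extracts from it a running mass of $2.73^{+0.27}_{-0.25}$ GeV.
The global fits of Ref.~\cite{HJL} reach $1\sigma$ errors of $3-5$\% on the Yukawa
couplings, and most of them prefer values about $2\sigma$ below the SM.
A reduction by 10\% thus remains of interest.

In a 5-dimensional model, the Kaluza-Klein (KK) quarks which shift the Yukawa couplings
also contribute to gluon fusion.
For a bulk Higgs field, a tendency toward smaller Yukawa couplings and a larger gluon
fusion rate was found in Refs.~\cite{ATZ1,ATZ2}, and studied further in
Refs.~\cite{FPT,ACCN}, also for deformed metrics.
These works use the leading order in the Higgs vacuum expectation value (VEV),
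or numerical calculations in particular backgrounds.
Results to all orders in the VEV are known for a very narrow Higgs profile \cite{MNNS}.

In this paper, we turn this tendency into exact inequalities,
valid for a general metric and VEV profile.\footnote{
A link between the bottom Yukawa coupling and the Higgs coupling to gluons was pointed
out in Refs.~\cite{AG,CFHT}, for models whose mass determinant has a special
dependence on the VEV.
For a bulk Higgs field the determinant is an infinite series in the VEV.
To our knowledge, the inequalities (\ref{I}) and (\ref{II}) below are new.}
They give a limit on the bottom Yukawa coupling which needs no scan over the
5-dimensional parameters.
We first state the inequalities and compare them with the data, and then derive them.

Let us write the Yukawa coupling of a fermion $f$ as $Y_f=c_fY_f^{\rm SM}$,
and denote its reduction by $x_f=1-c_f$. We consider the metric
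\begin{equation}
ds^2=e^{-2\sigma(z)}\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),
\qquad 0\le z\le \ell ,
\end{equation}
and a bulk Higgs doublet with a VEV $v_5(z)/\sqrt2>0$.
Each SM fermion comes from one bulk doublet and one bulk singlet,
with arbitrary bulk masses which may depend on $z$.
Their zero modes $q_0(z)$ and $u_0(z)$ are positive and normalized as
$\int q_0^2dz=\int u_0^2dz=1$.
The bulk Yukawa coupling $Y_5$ enters through
\begin{equation}
y(z)=Y_5\,e^{-\sigma}v_5/\sqrt2>0 .
\end{equation}
All these functions are taken to be smooth.
We neglect flavor mixing, as in Ref.~\cite{DMO},
as well as brane-localized fermion operators and mixing with the radion.
Also following Ref.~\cite{DMO}, we keep the gauge sector as in the SM,
so that $\int e^{-3\sigma}v_5^2dz=v^2$ with $v\simeq246$ GeV.
For the moment the physical Higgs boson $H$ is given the profile of the VEV.
We bound the error of this last step at the end of the derivation.

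Our condition on the profiles is that, for each flavor and for all $z$,
\begin{equation}
\left|\frac{y'}{y}\right|>\left|\frac{q_0'}{q_0}-\frac{u_0'}{u_0}\right| .
\label{cond}
\end{equation}
In the RS background, $e^\sigma=1+kz$, the usual profiles are
$v_5\propto e^{(2+\beta)\sigma}$, $q_0\propto e^{-\nu_q\sigma}$ and
$u_0\propto e^{-\nu_u\sigma}$, and the condition reads $|\nu_q-\nu_u|<|1+\beta|$.
It is met by the common choices $\beta\ge0$ and $0<\nu_{q,u}<1$.
For the same $\nu_{q,u}$ it is also met by the constant VEV ($\beta=-2$)
of Ref.~\cite{DMO}.

Let $m_n$ be the masses in the tower of $f$, with $n=0$ the SM fermion,
and let $g_n$ be their diagonal couplings to $H$. We define
\begin{equation}
c_f=\frac{v g_0}{m_0},\qquad D_f=\sum_{n\ge0}\frac{v g_n}{m_n}.
\end{equation}
Our first result is that Eq.~(\ref{cond}) implies
\begin{equation}
|c_f|<1<D_f .
\label{I}
\end{equation}
For the second, we introduce the following functions of the zero modes alone:
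\begin{equation}
F_q=\int_0^z q_0^2,\qquad F_u=\int_0^z u_0^2,\qquad
\omega=\frac{\sqrt{F_qF_u}}{q_0^2u_0^2},\qquad
G=\int_0^z\left(\frac{F_q}{q_0^2}+\frac{F_u}{u_0^2}\right).
\end{equation}
If, in addition to Eq.~(\ref{cond}), $y'>0$ and $\omega$ is nondecreasing, then
\begin{equation}
D_f-1\ \ge\ \frac{2x_f}{K_f+x_f},\qquad
K_f=4+6\max_z\left(q_0^2u_0^2\,G\right).
\label{II}
\end{equation}
The constant $K_f$ is independent of $Y_5$, of the VEV profile and of the overall
KK scale.
In the RS background, $\omega$ is nondecreasing for $\nu_q+\nu_u\ge-1$, and
\begin{equation}
K_f\le 4+3\,|1-2\nu_q|+3\,|1-2\nu_u|+\frac{6}{L},
\qquad L=\sigma(\ell)\simeq35 .
\label{KRS}
\end{equation}

We now turn to the Higgs boson production and decay.
The one-loop amplitude for $gg\to H$, in units of the SM top quark loop, is
\begin{equation}
c_g=c_t+\frac1{I_t}\sum_{f={\rm quarks}}(D_f-c_f).
\label{cg}
\end{equation}
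Here $I_t\simeq1.032$ is the top quark form factor, normalized to one for an
infinitely heavy quark.
The KK quarks are much heavier than $H$, and we have used the low energy
theorem \cite{LET} for them.
We have dropped the loops of the light quarks.
The largest of these, the bottom quark loop, interferes destructively,
so that keeping it would raise the signal strength when $c_b<c_g$.
By Eq.~(\ref{I}) every term of the sum is positive, and $D_f-c_f>x_f$. Hence
\begin{equation}
c_g>1+\frac{x_b-(I_t-1)\,x_t}{I_t},
\label{cgI}
\end{equation}
which becomes $c_g+c_b>2$ in the heavy top limit.
When Eq.~(\ref{II}) applies to the top and bottom quarks, we have the stronger bound
\begin{equation}
c_g>1+\frac1{I_t}\left[x_b-(I_t-1)\,x_t
+\frac{2x_b}{K_b+x_b}+\frac{2x_t}{K_t+x_t}\right].
\label{cgII}
\end{equation}
The fit of Ref.~\cite{DMO} uses $c_g=c_t$, so that a smaller production rate can
offset a smaller total width.
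Eq.~(\ref{cgI}) shows that in the 5-dimensional model the two effects add instead.

The partial widths to $b\bar b$ and $gg$ scale as $c_b^2$ and $c_g^2$,
and their SM branching ratios are $0.581$ and $0.082$ \cite{YR4}.
The other fermionic widths cannot exceed their SM values because $|c_f|<1$.
We neglect changes in the $\gamma\gamma$ and $Z\gamma$ modes,
which make up 0.4\% of the total width.
The signal strength for gluon fusion followed by $H\to WW^*$ or $ZZ^*$ then obeys
\begin{equation}
\mu^{VV}\ \ge\ \frac{c_g^2}{0.581\,c_b^2+0.082\,c_g^2+0.337},
\label{mu}
\end{equation}
where the right-hand side increases with $c_g$.
For $t\bar tH$ production with the same decays,
$\mu^{ttH}=(c_t/c_g)^2\mu^{VV}$, which is below $\mu^{VV}$ for $c_t>0$.
These models therefore cannot enhance $t\bar tH$ production relative to gluon fusion.

The gluon fusion signal strengths measured with the full Run-2 data \cite{Nature},
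as listed in Tables III and IV of Ref.~\cite{HJL}, are
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cc}
 & $ZZ^*$ & $WW^*$\\ \hline
ATLAS & $0.95^{+0.11}_{-0.10}$ & $1.14\pm0.13$\\
CMS & $0.93^{+0.14}_{-0.13}$ & $0.90^{+0.11}_{-0.10}$
\end{tabular}
\end{center}
We treat them as independent Gaussian measurements with the upward errors,
which gives the average $0.972\pm0.060$.
To this we add a fully correlated 6\% uncertainty for the SM prediction
(the cross section is $44.8\pm2.6$ pb in Table 2 of Ref.~\cite{ATLAS26}).
A predicted value $\mu$ then lies above the data by
$(\mu-0.972)/\sqrt{0.060^2+(0.06\mu)^2}$ standard deviations.
The one-sided limit at 95\% confidence level is $\mu^{VV}<1.12$,
and Eq.~(\ref{mu}) turns it into
\begin{equation}
c_g<\sqrt{0.717\,c_b^2+0.416}\,.
\label{data}
\end{equation}

Combining Eqs.~(\ref{I}), (\ref{cgI}) and (\ref{data}),
we obtain for any warp factor
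\begin{equation}
|c_t|<1,\qquad 0<1-c_b<0.040+0.020\,(1-c_t).
\label{limit}
\end{equation}
In the RS background, take $0.3\le\nu\le0.7$ for the third generation doublet and the
bottom singlet, and $-0.5\le\nu\le0.7$ for the top singlet,
with an increasing $y$ satisfying Eq.~(\ref{cond}).
Then $K_b<6.6$ and $K_t<11.4$, and Eq.~(\ref{cgII}) gives
\begin{equation}
0<1-c_b<0.034-0.06\,(1-c_t).
\label{limitRS}
\end{equation}
To verify these linear forms, note that the right-hand side of Eq.~(\ref{cgI}) or
(\ref{cgII}), minus that of Eq.~(\ref{data}), is concave in $(x_t,x_b)$ and increasing
in $x_b$.
It is positive at the end points $(0,0.040)$ and $(2,0.080)$ in the first case.
In the second case it is positive at $(0,0.034)$ and $(0.034/0.06,0)$,
and it also increases with $x_t$.

Throughout the region $0.8\le c_t\le1$, $0.6\le c_b\le0.9$ of Ref.~\cite{DMO},
Eqs.~(\ref{cgI}) and (\ref{mu}) give $\mu^{VV}>1.31$,
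at least $3.4\sigma$ above the data.
For this range of $c_t$, Eq.~(\ref{limit}) requires $c_b>0.956$.
The gain comes from the inequality: with $c_g=c_t$, the same measurement
(\ref{data}) would allow $c_b$ down to $0.56$.

One can also impose the relation $c_\tau=c_b$, which was considered in Ref.~\cite{DMO}
with grand unification in mind.
The numbers $0.581$ and $0.337$ in Eq.~(\ref{mu}) then become $0.644$ and $0.274$,
and we find $1-c_b<0.038$ for $c_t\to1$.
The point $(c_t,c_b)\simeq(1,0.9)$ favored there has $\mu^{VV}>1.34$,
and is excluded as well.

Let us note how Eq.~(\ref{limit}) responds to our inputs.
Its constant term moves by $0.003$ for each change of $0.01$ in the limit on
$\mu^{VV}$.
This allows an update with the reanalyses of the same data in
Refs.~\cite{CMS26,ATLAS26}, whose likelihoods we have not used.
KK gauge bosons shift the $HWW$ and $HZZ$ couplings at the sub-percent level once the
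electroweak precision tests are passed \cite{DH},
and a 1\% reduction of these couplings relaxes the limit by $0.005$.
The difference between the profiles of $H$ and of the VEV relaxes it by less than
$0.008$ for $1/\ell\ge2$ TeV, under the conditions given below.
In the RS background, $1/\ell=2$ TeV corresponds to a first KK gluon of $4.9$ TeV.

Finally, we derive the inequalities.
Let $\Psi=(Q,U)^T$ contain the doublet component and the singlet of one flavor,
rescaled by $e^{-2\sigma}$. Its action is
\begin{equation}
S=\int d^4x\,dz\left[\bar\Psi i\gamma^\mu\partial_\mu\Psi
-\left(\bar\Psi_L(\partial_z+W)\Psi_R+{\rm h.c.}\right)\right],\qquad
W=\begin{pmatrix}w_q&y\\ y&-w_u\end{pmatrix},
\end{equation}
where the bulk masses enter as $w_q=q_0'/q_0$ and $w_u=u_0'/u_0$.
For a mode of mass $m$, we write the real profiles as $\psi_L=(q,-\tu)^T$ and
$\psi_R=(\tq,u)^T$.
The equations $(\partial_z+W)\psi_R=m\psi_L$ and $(-\partial_z+W)\psi_L=m\psi_R$
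become
\begin{align}
(q/q_0)'&=-(y\tu+m\tq)/q_0, & (q_0\tq)'&=q_0\,(mq-yu),\nonumber\\
(u/u_0)'&=-(y\tq+m\tu)/u_0, & (u_0\tu)'&=u_0\,(mu-yq),
\label{eom}
\end{align}
with $\tq=\tu=0$ at both ends, and $\int(q^2+\tu^2)=\int(u^2+\tq^2)=1$.
A constant Higgs field rescales $y\to\lambda y$ with $\lambda=1+H/v$.
Thus $vg_n/m_n=\partial\ln m_n/\partial\ln\lambda$ at $\lambda=1$.

We begin with $D_f$, which we compute by the Gel'fand-Yaglom method \cite{GY}.
Integrate Eq.~(\ref{eom}) for arbitrary complex $m$, starting from $\tq(0)=\tu(0)=0$.
Let ${\cal D}(m)$ be the determinant of the linear map from $(q,u)$ at $z=0$ to
$(\tq,\tu)$ at $z=\ell$.
At $m=0$ the pairs $(u/u_0,-q_0\tq)$ and $(q/q_0,-u_0\tu)$ decouple,
and each is a solution $(\xi_1,\xi_2)$ of
\begin{equation}
\xi_1'=\frac{y}{q_0u_0}\,\xi_2,\qquad \xi_2'=y\,q_0u_0\,\xi_1 .
\end{equation}
Iterating from $(\xi_1,\xi_2)=(1,0)$, we find $\xi_2(\ell)=T=\sum_{j\ge0}T_j$,
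with the convergent series
\begin{equation}
T_j=\int_{0<z_1<\dots<z_{2j+1}<\ell}\ \prod_{i=1}^{2j+1}dz_i\;
y(z_i)\left[q_0(z_i)u_0(z_i)\right]^{(-1)^{i+1}}\ >0 .
\label{Tj}
\end{equation}
Hence ${\cal D}(0)$ equals $T^2$ up to a factor independent of $y$,
and there is no massless mode.

The function ${\cal D}(m)$ is even and entire of exponential type,
and its zeros are the eigenvalues $\pm m_n$.
Hadamard's theorem gives ${\cal D}(m)={\cal D}(0)\prod_n(1-m^2/m_n^2)$, and so
\begin{equation}
\sum_n\frac{vg_n}{m_n}\,\frac{\Lambda^2}{\Lambda^2+m_n^2}
=\frac{\partial\ln T}{\partial\ln\lambda}
-\frac12\frac{\partial\ln{\cal D}(i\Lambda)}{\partial\ln\lambda}.
\label{reg}
\end{equation}
The sum $D_f$ is understood as the limit of the left-hand side when the smooth cutoff
$\Lambda$ is removed.
To evaluate the last term, put $\chi_\pm=(q\pm i\tq,\,u\pm i\tu)^T$.
For $m=i\Lambda$, Eq.~(\ref{eom}) reads
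\begin{equation}
\chi_+'=-\Lambda\chi_++N\chi_-,\qquad \chi_-'=\Lambda\chi_-+N^*\chi_+,\qquad
N=\begin{pmatrix}w_q&-iy\\-iy&w_u\end{pmatrix},
\end{equation}
with $\chi_+(0)=\chi_-(0)\equiv\chi_0$.
The functions $\eta_\pm=e^{-\Lambda z}\chi_\pm$ obey
\begin{equation}
\eta_+=e^{-2\Lambda z}\chi_0+\int_0^z e^{-2\Lambda(z-z')}N\eta_-\,dz',\qquad
\eta_-=\chi_0+\int_0^zN^*\eta_+\,dz' .
\end{equation}
Thus $\eta_-(\ell)=\chi_0+{\cal O}(1/\Lambda)$ and $\eta_+(\ell)={\cal O}(1/\Lambda)$,
which gives
${\cal D}(i\Lambda)=-\frac14e^{2\Lambda\ell}\,[1+{\cal O}(1/\Lambda)]$.
The estimate is uniform for bounded complex $\lambda$, so it may be differentiated,
and the last term of Eq.~(\ref{reg}) tends to zero.
Since $T_j\propto\lambda^{2j+1}$, we arrive at
\begin{equation}
D_f-1=\frac{\sum_j2j\,T_j}{T}\ \ge\ 2\left(1-\frac{T_0}{T}\right)
\ \ge\ \frac{2r}{1+r}>0,\qquad r=\frac{T_1}{T_0}.
\label{Dr}
\end{equation}
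This proves $D_f>1$, even without Eq.~(\ref{cond}).

Next we show, by a Perron-Frobenius argument, that the four profiles of the lightest
mode have no nodes. From here on $m=m_0$.
After a reflection $z\to\ell-z$ if necessary, Eq.~(\ref{cond}) says that
$J_\pm=y'\pm(w_u-w_q)y$ are both positive.
The function $\psi_R$ minimizes $\int|(\partial_z+W)\psi_R|^2$ among normalized
functions with $\tq=0$ at both ends.
An integration by parts brings this functional to the form
\begin{equation}
\int dz\left[(\tq'+w_q\tq)^2+(u'-w_uu)^2+y^2(\tq^2+u^2)-2J_+\,\tq u\right].
\end{equation}
Replacing $(\tq,u)$ by $(|\tq|,|u|)$ would lower it if $\tq u$ were negative anywhere.
Therefore $\tq u\ge0$, and $(|\tq|,|u|)$ is also a minimizer.
Its Euler-Lagrange equations have the form
$-|\tq|''+V_1|\tq|=J_+|u|$ and $-|u|''+V_2|u|=J_+|\tq|$, with bounded $V_{1,2}$.
By the strong maximum principle, each function is either positive for $0<z<\ell$ or
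identically zero.
If one of them vanished identically, the equations would force the other to vanish too.
Hence every minimizer has $\tq,u>0$ in the interior, up to an overall sign.
Two such functions cannot be orthogonal, so the lightest mode is nondegenerate.

The same argument for $\psi_L$, with $J_-$ in place of $J_+$,
shows that $q$ and $\tu$ have a common fixed sign.
If it were negative, Eq.~(\ref{eom}) would give $(q_0\tq)'<0$ in the whole interior,
contradicting $\tq(0)=\tq(\ell)=0$. We conclude that
\begin{equation}
q,\ u,\ \tq,\ \tu>0\qquad(0<z<\ell).
\label{pos}
\end{equation}

The Feynman-Hellmann theorem gives the first of the two relations
\begin{equation}
c_f=\frac1m\int y\,(qu-\tq\tu),\qquad
1-s=\frac1m\int y\,(qu+\tq\tu),\qquad s\equiv\int(\tq^2+\tu^2).
\label{FH}
\end{equation}
The second is the integral of $(q\tq)'=m(q^2-\tq^2)-y(qu+\tq\tu)$,
which follows from Eq.~(\ref{eom}).
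With Eq.~(\ref{pos}) we obtain $|c_f|<1-s<1$, and Eq.~(\ref{I}) is proved.
We also obtain
\begin{equation}
x_f=s+\frac2m\int y\,\tq\tu .
\label{xf}
\end{equation}

To prove Eq.~(\ref{II}), we bound the exact profiles $\tq$ and $\tu$ by the zero modes.
The function $\rho(z)=T_0^{-1}\int_0^zy\,q_0u_0$ increases from 0 to 1,
and Eq.~(\ref{Tj}) gives
\begin{equation}
r=T_0^2\int_0^1\frac{\rho(1-\rho)}{q_0^2u_0^2}\,d\rho .
\label{r}
\end{equation}
The condition (\ref{cond}) is unchanged by $y\to\lambda y$,
so $c_f<1$ for every $\lambda>0$, and $m/\lambda$ decreases with $\lambda$.
Its limit for $\lambda\to0$ is $T_0$ by first order perturbation theory.
Hence $m\le T_0$.

Put $P(z)=\int_0^zq_0q$. From Eq.~(\ref{eom}) and $\tq(\ell)=0$,
\begin{equation}
q_0\tq=mP(z)-T_0\int_0^{\rho(z)}\frac{u}{u_0}\,d\rho,\qquad
T_0\int_0^1\frac{u}{u_0}\,d\rho=mP(\ell).
\end{equation}
By Eqs.~(\ref{eom}) and (\ref{pos}), $u/u_0$ decreases and $P$ increases.
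The subtracted term is therefore at least $\rho\,mP(\ell)\ge\rho\,mP(z)$.
The Cauchy-Schwarz inequality gives $P\le\sqrt{F_q}$.
Treating $\tu$ in the same way, we find
\begin{equation}
\tq\le m\,(1-\rho)\frac{\sqrt{F_q}}{q_0},\qquad
\tu\le m\,(1-\rho)\frac{\sqrt{F_u}}{u_0}.
\end{equation}
We insert these bounds in Eq.~(\ref{xf}), use $m\le T_0$,
and integrate the first term by parts:
\begin{equation}
x_f\le T_0^2\left[\,2\int_0^1(1-\rho)\,G\,d\rho
+2\int_0^1(1-\rho)^2\,\omega\,d\rho\right].
\label{x2}
\end{equation}
The polynomial $(1-\rho)(1-3\rho)$ has zero integral over $[0,1]$,
and changes sign once, from positive to negative.
Its integral against a nondecreasing function is thus not positive.
Applied to $G$ and to $\omega$, this gives
\begin{equation}
\int(1-\rho)\,G\,d\rho\le3\int\rho(1-\rho)\,G\,d\rho,\qquad
\int(1-\rho)^2\omega\,d\rho\le2\int\rho(1-\rho)\,\omega\,d\rho .
\end{equation}
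Since $q_0^2u_0^2\,\omega\le1$, Eqs.~(\ref{r}) and (\ref{x2}) now yield
$x_f\le K_f\,r$. Together with Eq.~(\ref{Dr}), this is Eq.~(\ref{II}).

For the RS background, put $\zeta=z+1/k$.
Then $F_q/(\zeta q_0^2)=\int_{1/(k\zeta)}^1\xi^{-2\nu_q}d\xi$ increases with $z$,
and likewise for $u_0$.
It follows that $\omega$ is an increasing function times $\zeta^{1+\nu_q+\nu_u}$,
and that $G\le\frac12\zeta\,(q_0^{-2}+u_0^{-2})$.
With $\alpha=|1-2\nu_q|$, we also have
$\max_z\zeta q_0^2=\alpha/(1-e^{-\alpha L})\le\alpha+1/L$.
This gives Eq.~(\ref{KRS}).

A narrow Higgs profile provides a check, and shows how far the inequalities are
optimal.
Let $y$ be concentrated near $z=\ell$, with $X=\int y\,dz$.
In this thin layer, Eq.~(\ref{eom}) gives $\tq/u=\tu/q=\tanh\int_z^\ell y$,
and Eqs.~(\ref{Tj}) and (\ref{FH}) lead to
\begin{equation}
D_f=X\coth X,\qquad c_f=(1-s)\frac{2X}{\sinh 2X}.
\end{equation}
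For $s\to0$ we recover the known KK sum $D_f-c_f=X\tanh X$ \cite{MNNS}.
For small $X$ we have $D_f-1\simeq X^2/3$, while $x_f$ is at least $2X^2/3$ to this
order. Thus Eq.~(\ref{II}) would be false with any constant $K_f<4$.
Next take $w_q=0$ and a constant $w_u\to\infty$, with $w_uX^2$ fixed.
Just outside the layer $\tq/q=\tan m\ell$ and $\tu/u\simeq m/(2w_u)$,
so that $m\tan m\ell=2w_uX^2$.
Then $D_f\to1$, while $c_f\to2/(1+2m\ell/\sin2m\ell)$ takes every value between 0
and 1.
Under Eq.~(\ref{cond}) alone, the bound $D_f>1$ therefore cannot be raised for any
such $c_f$.

It remains to treat the profile of $H$, which is the source of anomalous couplings
proposed in Ref.~\cite{DMO}.
Its effect is known to be of order $m_H^2\ell^2$ in perturbation theory
(see, for example, Ref.~\cite{ACCN}), and we can bound it without an expansion.
Write the neutral Higgs field as $v_5(z)[1+\varphi(z)H(x)/v]/\sqrt2$,
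and let $p=e^{-3\sigma}v_5^2/v^2$, so that $\int p=\int p\,\varphi^2=1$.
We allow arbitrary mass terms in the bulk and on the branes,
and a bulk quartic coupling $\lambda_5\ge0$.
The mass terms drop out by the equation for $v_5$, leaving
\begin{equation}
(p\,\varphi')'=p\,({\cal U}-m_H^2)\,\varphi,\qquad
{\cal U}=2\lambda_5\,e^{-2\sigma}v_5^2,
\end{equation}
with $\varphi'=0$ at both ends.
A positive quartic coupling on the brane at $z=\ell$ may be included as a delta
function in ${\cal U}$. The lightest mode has $\varphi>0$.

Suppose that $y$ and $p$ are nondecreasing, as in the RS background with $\beta\ge0$.
Then ${\cal U}-m_H^2$ can change sign only from negative to positive,
and hence $\varphi'\le0$.
Since ${\cal U}\ge0$, we also have
$-p\varphi'\le m_H^2\varphi(0)\int_0^zp\le m_H^2\varphi(0)\,z\,p$.
Integrating, and using $\varphi_{\min}\le1\le\varphi_{\max}$, we obtain
\begin{equation}
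\Delta\equiv\varphi_{\max}-\varphi_{\min}\le\frac{\epsilon}{1-\epsilon},\qquad
\epsilon=\frac12m_H^2\ell^2 .
\label{Delta}
\end{equation}
For the constant VEV of Ref.~\cite{DMO}, both $y$ and $p$ decrease and there are no
brane terms, so the reflected argument gives the same bound.
For $1/\ell\ge2$ TeV we have $\Delta<0.002$,
far too small to account for a 10\% deviation.

With $\varphi$ included, $H$ changes $y$ by $y\varphi H/v$.
The positivity of the integrands in Eq.~(\ref{Tj}) then gives $D_f>\varphi_{\min}$,
while Eqs.~(\ref{pos}) and (\ref{FH}) give $|c_f|<\varphi_{\max}$.
Thus $D_t$ and $D_b$ exceed $1-\Delta$, and $D_f-c_f>-\Delta$ for the four lighter
quarks.
The right-hand side of Eq.~(\ref{cgI}) is lowered by at most $6\Delta/I_t$.
Near the limit (\ref{limit}), the difference between the right-hand sides of
Eqs.~(\ref{cgI}) and (\ref{data}) grows with $x_b$ at a slope of $1.6$.
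The limit therefore moves by less than $4\Delta<0.008$, as stated above,
and the upper bounds on the couplings become $|c_f|<1+\Delta$.

In summary, we have derived exact inequalities between the Yukawa couplings and the
Higgs coupling to gluons in the 5-dimensional SM with a bulk Higgs field.
They hold for any warp factor and to all orders in the VEV.
They imply that a reduced bottom Yukawa coupling raises the gluon fusion rate,
and that a reduced top Yukawa coupling cannot compensate for it.
With the Run-2 data, the reduction of $10-40$\% found in Ref.~\cite{DMO} is replaced by
at most about 5\% at 95\% confidence level, for $c_t\ge0.8$ and $1/\ell\ge2$ TeV.
This excludes, in these models, the 10\% reduction which the global fits still allow.
The result does not replace the model-independent fits,
and it gives no competitive lower limit on $c_t$.
Nor does it cover large flavor mixing in the bulk Yukawa matrices,
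or the enlarged fermion sectors of custodial models.
If the High-Luminosity LHC or a future $e^+e^-$ collider finds an enhanced Yukawa
coupling, or a reduced bottom Yukawa coupling without the increase of $c_g$ required by
Eq.~(\ref{cgI}), the whole class of models considered here will be ruled out.

\begin{thebibliography}{99}

\bibitem{discovery}
ATLAS Collaboration, Phys.\ Lett.\ B {\bf 716}, 1 (2012);
CMS Collaboration, Phys.\ Lett.\ B {\bf 716}, 30 (2012).

\bibitem{DMO}
A.~Das, N.~Maru and N.~Okada,
``Anomalous Higgs Yukawa Couplings and Recent LHC Data,''
OCU-PHYS-460, arXiv preprint (April 2017).

\bibitem{RS}
L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83}, 3370 (1999).

\bibitem{CMS26}
CMS Collaboration, arXiv:2602.18611.

\bibitem{ATLAS26}
ATLAS Collaboration, arXiv:2608.07332.

\bibitem{Gfitter}
Y.~Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.

\bibitem{HJL}
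Y.~Heo, D.-W.~Jung and J.~S.~Lee, arXiv:2402.02822.

\bibitem{ATZ1}
A.~Azatov, M.~Toharia and L.~Zhu, arXiv:0906.1990.

\bibitem{ATZ2}
A.~Azatov, M.~Toharia and L.~Zhu, arXiv:1006.5939.

\bibitem{FPT}
M.~Frank, N.~Pourtolami and M.~Toharia,
arXiv:1301.7692; arXiv:1311.1824; arXiv:1511.01011.

\bibitem{ACCN}
P.~R.~Archer, M.~Carena, A.~Carmona and M.~Neubert, arXiv:1408.5406.

\bibitem{MNNS}
R.~Malm, M.~Neubert, K.~Novotny and C.~Schmell, arXiv:1303.5702.

\bibitem{AG}
A.~Azatov and J.~Galloway, arXiv:1110.5646.

\bibitem{CFHT}
G.~Couture, M.~Frank, C.~Hamzaoui and M.~Toharia, arXiv:1704.02269.

\bibitem{LET}
J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl.\ Phys.\ B {\bf 106}, 292 (1976);
M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and V.~I.~Zakharov,
Sov.\ J.\ Nucl.\ Phys.\ {\bf 30}, 711 (1979).

\bibitem{YR4}
D.~de Florian {\it et al.} (LHC Higgs Cross Section Working Group), arXiv:1610.07922.

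\bibitem{Nature}
ATLAS Collaboration, Nature {\bf 607}, 52 (2022);
CMS Collaboration, Nature {\bf 607}, 60 (2022).

\bibitem{DH}
B.~M.~Dillon and S.~J.~Huber, arXiv:1410.7345.

\bibitem{GY}
I.~M.~Gel'fand and A.~M.~Yaglom, J.\ Math.\ Phys.\ {\bf 1}, 48 (1960).

\end{thebibliography}
\end{document}
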